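\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\NN}{\mathbb N}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!q}}
\newcommand{\an}[1]{\langle #1\rangle}

\title[Hypergeometric total positivity]{The MacMahon identity and total positivity of basic hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

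\begin{document}

\begin{abstract}
We determine when a series ${}_{n+1}\phi_n$, whose parameters are positive integer powers of $q$, has a positive polynomial numerator. The sufficient condition of Garbali and Wheeler is also necessary, up to cancellation and reordering of the parameters. We extend Garbali's generalised MacMahon identity to the whole of this range. We then strengthen the positivity itself: after a suitable normalisation, all Toeplitz minors of the numerator are polynomials in $q$ with non-negative coefficients. An explicit normalisation by $q$-factorials suffices for the minors of size two, which proves that the $q$-hit numbers of every Ferrers board are strongly $q$-log-concave. It suffices for minors of every size in a range that includes all of MacMahon's multiset polynomials.
\end{abstract}

\maketitle

\section{Introduction}
Fix non-negative integers $\alpha=(\alpha_0,\ldots,\alpha_n)$ and $\beta=(\beta_1,\ldots,\beta_n)$. Put $\beta_0=0$, $\delta_i=\alpha_i-\beta_i$ and $N=\delta_0+\cdots+\delta_n$. This paper is about the series
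\begin{align}\label{eq:phi}
\phi_{\alpha,\beta}(x;q):=
{}_{n+1}\phi_n\!\left[\begin{matrix}q^{\alpha_0+1},\ldots,q^{\alpha_n+1}\\ q^{\beta_1+1},\ldots,q^{\beta_n+1}\end{matrix};q,x\right]
=\sum_{k\geq0}x^k\prod_{i=0}^n\frac{(q^{\alpha_i+1};q)_k}{(q^{\beta_i+1};q)_k},
\end{align}
where $(z;q)_k=(1-z)(1-zq)\cdots(1-zq^{k-1})$. We write $\NN=\{0,1,\ldots\}$, $[a]=(1-q^a)/(1-q)$ and $[a]!=[1]\cdots[a]$, and $\qb{a}{b}$ is the $q$-binomial coefficient. When all $\delta_i\geq0$ the series has the normalised form
\begin{align}\label{eq:Phi}
\Phi_{\alpha,\beta}(x;q):=(x;q)_{N+1}\sum_{k\geq0}x^k\prod_{i=0}^n\qb{k+\alpha_i}{k+\beta_i}
=(x;q)_{N+1}\,\phi_{\alpha,\beta}(x;q)\prod_{i=1}^n\qb{\alpha_i}{\beta_i}.
\end{align}
In their work on modified Macdonald polynomials, Garbali and Wheeler \cite{GW} showed that $\Phi_{\alpha,\beta}$ lies in $\NN[x,q]$ if
\begin{align}\label{eq:GW}
\alpha_{i-1}\geq\beta_i\quad\text{and}\quad\alpha_i\geq\beta_i\qquad(i=1,\ldots,n).
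\end{align}
Garbali \cite{G} expressed $\Phi_{\alpha,\beta}$ through descent statistics of words, generalising the identity of MacMahon \cite{MacMahon}, under the stronger hypothesis
\begin{align}\label{eq:G}
\alpha_0\geq\beta_1\geq\cdots\geq\beta_n\quad\text{and}\quad\alpha_i\geq\beta_i\qquad(i=1,\ldots,n).
\end{align}

We improve this result in three ways. We prove the identity under \eqref{eq:GW} alone. We show that no further extension with positive terms is possible. Finally, we show that the positivity of the coefficients of $x^r$ is the first of an infinite family of inequalities, one for each minor of their Toeplitz matrix.

\subsection{The MacMahon identity in the full range}
Let $S_\delta$ be the set of words $w=w_1\cdots w_N$ containing $\delta_i$ copies of the letter $i$, for $i=0,\ldots,n$. An inversion of $w$ is a pair of positions $s<t$ with $w_s>w_t$.

\begin{defn}\label{def:stat}
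The \emph{height} of the letter in position $t$ is
$\eta_t=\beta_{w_t}+|\{s<t:w_s=w_t\}|$.
An inversion $(s,t)$ is \emph{soft} if
\begin{align}\label{eq:soft}
\eta_t<\min\{\beta_i:\ w_t<i\leq w_s\}.
\end{align}
Let $\inv_\beta(w)$ be the number of soft inversions. Let $\Des_\beta(w)$ be the set of $t$ such that $(t,t+1)$ is an inversion which is not soft. Its cardinality is $\des_\beta(w)$ and the sum of its elements is $\maj_\beta(w)$.
\end{defn}

Under \eqref{eq:G} an inversion is soft exactly when $w_t=0$ and $\eta_t<\beta_{w_s}$, so we recover the three statistics of \cite{G}.

\begin{ex}
Take $\alpha=(2,4,4)$ and $\beta=(1,3)$. No renumbering of the pairs $(\alpha_i,\beta_i)$ satisfies \eqref{eq:G}. The word $w=102110$ has heights $1,0,3,2,3,1$. Its soft inversions are $(1,2)$ and $(3,4)$, and $\Des_\beta(w)=\{5\}$.
\end{ex}

\begin{thm}\label{thm:Mac}
If \eqref{eq:GW} holds then
\begin{align}\label{eq:Mac}
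\Phi_{\alpha,\beta}(x;q)=\sum_{w\in S_\delta}x^{\des_\beta(w)}q^{\maj_\beta(w)+\inv_\beta(w)}.
\end{align}
\end{thm}

\subsection{The exact range and total positivity}
Now let $\alpha$ and $\beta$ be arbitrary. For $t\geq1$ set
\[
m_t=|\{i:\alpha_i\geq t\}|-|\{i:\beta_i\geq t\}|.
\]
Then $N=\sum_t m_t$ and
\begin{align}\label{eq:phi m}
\phi_{\alpha,\beta}(x;q)=\sum_{k\geq0}x^k\prod_{t\geq1}\left(\frac{[k+t]}{[t]}\right)^{m_t}.
\end{align}

\begin{defn}\label{def:adm}
The pair $(\alpha,\beta)$ is \emph{admissible} if there is an integer $A\geq0$ such that $m_t>0$ for $t\leq A$ and $m_t=0$ for $t>A$.
\end{defn}

By Lemma \ref{lem:range} below, this means that \eqref{eq:GW} can be reached by cancelling equal upper and lower parameters in \eqref{eq:phi} and reordering the remaining ones.

\begin{defn}
A polynomial $G=\sum_r G_r(q)x^r$ is \emph{totally positive} if every minor of the Toeplitz matrix $(G_{j-i})_{i,j\geq0}$ lies in $\NN[q]$. Here $G_r=0$ for $r<0$.
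\end{defn}

The condition on the minors of size one says that $G\in\NN[x,q]$.

\begin{thm}\label{thm:range}
For any non-negative integers $\alpha_i,\beta_i$ the following are equivalent.
\begin{enumerate}
\item[(a)] The pair $(\alpha,\beta)$ is admissible.
\item[(b)] For some real $0<q<1$ and some $M\in\NN$, the product $(x;q)_{M+1}\phi_{\alpha,\beta}(x;q)$ is a polynomial in $x$ with non-negative coefficients.
\item[(c)] We have $N\geq0$, and $C(q)\,(x;q)_{N+1}\phi_{\alpha,\beta}(x;q)$ is a totally positive polynomial for some non-zero $C(q)\in\NN[q]$.
\end{enumerate}
\end{thm}

Together with Lemma \ref{lem:range}, this shows that Theorem \ref{thm:Mac} is optimal. Whenever $\Phi_{\alpha,\beta}$ has non-negative coefficients, it is given by \eqref{eq:Mac} after the factors of \eqref{eq:Phi} with $\delta_i=0$ are dropped and the others are renumbered.

\subsection{An explicit normalisation}
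The factor $C(q)$ in Theorem \ref{thm:range} comes from a general argument and is not explicit. The next two theorems control it. For admissible $(\alpha,\beta)$ define
\begin{align}\label{eq:H}
H_{\alpha,\beta}(x;q)=\sum_r H_r(q)x^r:=(x;q)_{N+1}\sum_{k\geq0}x^k\prod_{t=1}^A[k+t]^{m_t}.
\end{align}
This is the choice $C(q)=\prod_t[t]^{m_t}$. If all $\delta_i\geq0$ then $H_{\alpha,\beta}=[\delta_0]!\cdots[\delta_n]!\,\Phi_{\alpha,\beta}$.

\begin{thm}\label{thm:logconcave}
Let $(\alpha,\beta)$ be admissible. For all $1\leq r\leq s$ the polynomial
\begin{align}\label{eq:minor}
H_r(q)H_s(q)-H_{r-1}(q)H_{s+1}(q)
\end{align}
has non-negative coefficients, and these form a symmetric and unimodal sequence. The same is true after division by $([A]!)^2$.
\end{thm}

\begin{thm}\label{thm:TP}
If $\min(\alpha)\geq\max(\beta)$ then $H_{\alpha,\beta}(x;q)$ is totally positive.
\end{thm}

Up to cancellation, the hypothesis of Theorem \ref{thm:TP} says that the sequence $m_1,\ldots,m_A$ is unimodal. It covers every admissible ${}_2\phi_1$. It also covers $\beta=0$, the setting of the classical MacMahon identity, so
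\[
[\delta_0]!\cdots[\delta_n]!\sum_{w\in S_\delta}x^{\des(w)}q^{\maj(w)}
\]
is totally positive for every multiset. For the symmetric group the prefactor is $1$.

\begin{ex}
For the symmetric group on three letters, $H=1+(2q+2q^2)x+q^3x^2$. The determinants $\det(H_{1+j-i})$ of sizes two and three are $4q^2+7q^3+4q^4$ and $8q^3+20q^4+20q^5+8q^6$.
\end{ex}

\subsection{Remark on earlier work and open cases}
The coefficients $H_r$ are $q$-hit numbers in the sense of Garsia and Remmel \cite{GR}. For a Ferrers board with column heights $c_1\leq\cdots\leq c_N\leq N$, the $q$-hit numbers $T_j$ are determined by
\[
\prod_{i=1}^N[k+c_i-i+1]=\sum_j T_j\qb{k+j}{N},
\]
see \cite{Haglund}. The sequence $c_i-i+1$ starts at a value $\geq0$, ends at a value $\leq1$ and never drops by more than one. Its values therefore fill an interval, and a shift of $k$ gives \eqref{eq:H} with admissible parameters. Thus Theorem \ref{thm:logconcave} applies to every such board.

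Haglund \cite{Haglund} proved that each single $q$-hit number is symmetric and unimodal. Li and Zheng \cite[Theorem 1.2]{LZ} recently proved a Carlitz identity for the permutation statistics of Kasraoui \cite{Kasraoui}, which contains the case $\delta=(1,\ldots,1)$ of Theorem \ref{thm:Mac}. They also record that the polynomials \eqref{eq:H} have only real zeros for each $q>0$ \cite[Theorem 4.5]{LZ}. For the symmetric group this is due to Savage and Visontai \cite{SV}. Real zeros imply that the Toeplitz minors take non-negative \emph{values} for $q>0$. Theorems \ref{thm:logconcave} and \ref{thm:TP} concern their \emph{coefficients}.

Non-negativity of the coefficients of \eqref{eq:minor} is called strong $q$-log-concavity; see \cite{Butler,Sagan} for $q$-binomial coefficients and $q$-Stirling numbers. For the Eulerian numbers, an injective proof of log-concavity was given by Gasharov \cite{Gasharov}. Coefficientwise total positivity for networks on a cylinder was conjectured by Galashin and Pylyavskyy \cite{GP} and proved, also for dimer models, by Pylyavskyy \cite{P}. Our Lemma \ref{lem:cylinder} is an instance of that phenomenon, for which we include a direct proof. The new step in Theorem \ref{thm:TP} is the construction of a network for $H_{\alpha,\beta}$ with weights in $\NN[q]$.

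We have not determined the best factor $C(q)$. We do not know whether the minors of size at least three of $H_{\alpha,\beta}$ lie in $\NN[q]$ when $(m_t)$ is not unimodal, nor whether $\Phi_{\alpha,\beta}$ itself is always totally positive. Already for $n=1$ and $\beta_1=0$, the second question is a specialisation of Sokal's conjecture on Hadamard products of Jacobi--Trudi matrices, see \cite{AKOS}.

\subsection{Outline}
Section \ref{sec:Mac} contains the proof of Theorem \ref{thm:Mac} and compares \eqref{eq:GW} with admissibility. Theorem \ref{thm:logconcave} is proved in Section \ref{sec:logconcave} and Theorem \ref{thm:TP} in Section \ref{sec:TP}. In Section \ref{sec:range} we prove Theorem \ref{thm:range}, using a recurrence from Section \ref{sec:logconcave}.

\section{The MacMahon identity in the full range}\label{sec:Mac}

\subsection{Proof of Theorem \ref{thm:Mac}}
We count barred words in two ways, following \cite{GS,G}. In \cite{G} certain zeros act as additional bars. Here letters of any value may do so, and we insert the letters in increasing order.

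\begin{defn}[Barred words]
A \emph{barred word} is a word $w\in S_\delta$ with any number of bars in its $N+1$ gaps, such that there is a bar between $w_t$ and $w_{t+1}$ for each $t\in\Des_\beta(w)$. Its \emph{weight} is the product of $q^{\inv_\beta(w)}$ and of one factor $xq^j$ for each bar, where $j$ is the number of letters preceding that bar.
\end{defn}

For a fixed $w$, one bar is forced at each element of $\Des_\beta(w)$ and all further bars are free. The total weight of all barred words is therefore
\[
\frac{1}{(x;q)_{N+1}}\sum_{w\in S_\delta}x^{\des_\beta(w)}q^{\maj_\beta(w)+\inv_\beta(w)}.
\]
Theorem \ref{thm:Mac} follows by summing the next statement over $k$.

\begin{prop}
Assume \eqref{eq:GW}. The barred words with exactly $k$ bars have total weight
\[
x^k\prod_{i=0}^n\qb{k+\alpha_i}{k+\beta_i}.
\]
\end{prop}

\begin{proof}
We use induction on $n$, starting from $k$ bars and no letters. Let $u$ be a barred word in the letters $0,\ldots,n-1$ with $k$ bars. For $-1\leq b<n$ put $\mu_b=\min(\beta_{b+1},\ldots,\beta_n)$. Call an occurrence of the letter $b$ in $u$ \emph{open} if its height is less than $\mu_b$. By \eqref{eq:soft}, a letter $n$ forms a soft inversion precisely with the open letters to its right.

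The copies of $b$ have heights $\beta_b,\ldots,\alpha_b-1$, and $\mu_b\leq\beta_{b+1}\leq\alpha_b$ by \eqref{eq:GW}. So the number of open copies of $b$ is
\[
\max(\mu_b-\beta_b,0)=\mu_b-\mu_{b-1}.
\]
Since $\mu_{-1}=0$, the word $u$ has exactly $\mu_{n-1}=\beta_n$ open letters.

Inserting or deleting letters $n$ changes neither the heights of the other letters nor the softness of inversions between them. In a barred word, each maximal run of adjacent letters $n$ is followed by a bar, by an open letter, or by the end of the word. Deleting these runs leaves a barred word. Indeed, if two letters $a>b$ become adjacent with no bar between them, then this copy of $b$ is open. Its height is less than $\mu_b\leq\min(\beta_{b+1},\ldots,\beta_a)$, so the inversion is soft and no bar is required.

Conversely, we obtain a barred word from $u$ by inserting letters $n$ in any way into the following $k+\beta_n+1$ slots: directly before a bar, directly before an open letter, and at the end. Number the slots $0,\ldots,k+\beta_n$ from the right. A letter $n$ in slot $r$ has a total of $r$ bars and open letters to its right, so it multiplies the weight by $q^r$. The sum over all insertions of $\delta_n$ letters thus multiplies the weight of $u$ by
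\[
\sum_{0\leq r_1\leq\cdots\leq r_{\delta_n}\leq k+\beta_n}q^{r_1+\cdots+r_{\delta_n}}=\qb{k+\alpha_n}{k+\beta_n}.\qedhere
\]
\end{proof}

\subsection{Admissible parameters}
If $(\alpha,\beta)$ is admissible and $N=0$, then all parameters cancel, $\phi_{\alpha,\beta}=1/(1-x)$ and $H_{\alpha,\beta}=1$. All our statements are trivial in this case. From now on admissible pairs are assumed to have $N\geq1$, that is, $A\geq1$.

\begin{lem}\label{lem:range}
\leavevmode
\begin{enumerate}
\item[(i)] If \eqref{eq:GW} holds, then $(\alpha,\beta)$ is admissible.
\item[(ii)] If $(\alpha,\beta)$ is admissible and both lists are weakly increasing, then all $\delta_i\geq0$.
\item[(iii)] If $(\alpha,\beta)$ is admissible and all $\delta_i\geq0$, then the pairs $(\alpha_i,\beta_i)$ with $\delta_i>0$ can be renumbered from $0$ so that $\beta_0=0$ and \eqref{eq:GW} holds.
\end{enumerate}
\end{lem}

\begin{proof}
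When all $\delta_i\geq0$, the number $m_t$ counts the intervals $I_i=\{\beta_i+1,\ldots,\alpha_i\}$ containing $t$. Under \eqref{eq:GW}, induction on $i$ gives $I_0\cup\cdots\cup I_i=\{1,\ldots,\max(\alpha_0,\ldots,\alpha_i)\}$, which proves (i). In (ii), an inequality $\alpha_i<\beta_i$ would give $m_t<0$ for $t=\beta_i$.

For (iii), begin with an interval containing $1$. As long as the last chosen interval ends at some $a<A$, continue with an interval containing $a+1$. Once $A$ is reached, list the remaining non-empty intervals by decreasing $\beta_i$. In this order every $\beta_i$ is at most $\alpha_{i-1}$.
\end{proof}

\section{Strong $q$-log-concavity}\label{sec:logconcave}
Let $(\alpha,\beta)$ be admissible. We first recall the recurrence for $q$-hit numbers in a symmetric form. We then prove Theorem \ref{thm:logconcave} by an induction which carries a second family of inequalities along with \eqref{eq:minor}.

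\subsection{The recurrence}
Put $v=q^{1/2}$ and $\an a=(v^a-v^{-a})/(v-v^{-1})$. Direct expansion gives
\begin{align}\label{eq:three term}
\an a\an b-\an{a-c}\an{b+c}=\an c\an{b-a+c}.
\end{align}
Let $\mathcal S$ be the set of $\NN$-linear combinations of $\an1,\an2,\ldots$. It is closed under products, because $\an a\an b=\an{a+b-1}+\an{a+b-3}+\cdots+\an{|a-b|+1}$ for $a,b\geq1$. If a polynomial in $q$ is a power of $v$ times an element of $\mathcal S$, then all the $\an a$ that occur have $a$ of the same parity. Its coefficients are then non-negative, symmetric and unimodal.

Regard $k$ as a variable, and let $\mathcal V_l$ be the span over $\mathbb Q(v)$ of $v^{-lk},v^{(2-l)k},\ldots,v^{lk}$. The functions
\[
b^l_r(k)=\frac{\an{k-r+1}\an{k-r+2}\cdots\an{k-r+l}}{\an1\an2\cdots\an l},\qquad r=0,\ldots,l,
\]
form a basis of $\mathcal V_l$, since $b_r^l(r)=1$ and $b_r^l(k)=0$ for $k=0,\ldots,r-1$. By \eqref{eq:three term}, for every integer $c$,
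\begin{align}\label{eq:mult}
\an{k+c}\,b^l_r(k)=\an{r+c}\,b^{l+1}_r(k)+\an{l+1-r-c}\,b^{l+1}_{r+1}(k).
\end{align}

Let $c_{A+1},\ldots,c_N$ be a list containing $m_t-1$ copies of each $t\in\{1,\ldots,A\}$. For $A\leq l\leq N$ write
\[
P_l(k)=b_0^A(k)\prod_{j=A+1}^l\an{k+c_j}=\sum_r h^l_r\,b^l_r(k).
\]
With $c=c_{l+1}$, equation \eqref{eq:mult} gives
\begin{align}\label{eq:rec}
h^{l+1}_r=\an{r+c}\,h_r^l+\an{l+2-r-c}\,h^l_{r-1}.
\end{align}
As $1\leq c\leq A$, it follows that $h^l_r$ is a non-zero element of $\mathcal S$ for $0\leq r\leq l-A$, and is zero otherwise.

Put $\kappa=\sum_j(c_j-1)$. We have $\prod_t[k+t]^{m_t}=[A]!\,v^{Nk+\kappa}P_N(k)$. For integers $k\geq0$ we also have $v^{Nk}b_r^N(k)=v^{Nr}\qb{k-r+N}{N}$. The $q$-binomial theorem now gives
\begin{align}\label{eq:H h}
H_r(q)=[A]!\,v^{Nr+\kappa}\,h_r^N.
\end{align}

\subsection{Proof of Theorem \ref{thm:logconcave}}
For a function $X(k,k')\in\mathcal V_l\otimes\mathcal V_l$, let $X[r,s]$ be its coefficient of $b_r^l(k)b_s^l(k')$. Coefficients with an index outside $\{0,\ldots,l\}$ are zero. Write $X^*(k,k')=X(k',k)$ and $\Omega=\an{k'-k}$. Define
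\[
Y_l=P_l(k)P_l(k'-1),\qquad L_l=Y_l-Y_l^*,\qquad K_l=\Omega\,Y_l^*.
\]
Thus $Y_l,L_l\in\mathcal V_l\otimes\mathcal V_l$ and $K_l\in\mathcal V_{l+1}\otimes\mathcal V_{l+1}$. Since $b^l_s(k'-1)=b^l_{s+1}(k')$ and $h^l_l=0$, we have
\begin{align}\label{eq:L coeff}
Y_l[r,s]=h^l_rh^l_{s-1},\qquad L_l[r,s]=h^l_rh^l_{s-1}-h^l_{r-1}h^l_s.
\end{align}
By \eqref{eq:H h}, the polynomial \eqref{eq:minor} is a power of $v$ times $([A]!)^2L_N[r,s+1]$. Also $[A]!$ is a power of $v$ times an element of $\mathcal S$. So the theorem follows from the case $l=N$ of the next proposition.

\begin{prop}
For $A\leq l\leq N$ and $r\leq s$, both $L_l[r,s]$ and $K_l[r,s]$ lie in $\mathcal S$.
\end{prop}

\begin{proof}
For an integer $c$ put $F=\an{k+c}\an{k'+c-1}$. Then $F-F^*=\Omega$ by \eqref{eq:three term}. Write $b^l_{r,s}=b^l_r(k)b^l_s(k')$. Applying \eqref{eq:mult} to $F$ and to $F^*$, and simplifying with \eqref{eq:three term}, gives
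\begin{align}\label{eq:Omega}
\Omega\,b^l_{r,s}=\an{s-r}\bigl(b^{l+1}_{r,s}+b^{l+1}_{r+1,s+1}\bigr)
+\an{l+1+r-s}\,b^{l+1}_{r,s+1}-\an{l+1+s-r}\,b^{l+1}_{r+1,s}.
\end{align}
Reading off a diagonal coefficient of $\Omega Y_l^*$, we obtain
\begin{align}\label{eq:diag}
K_l[r,r]=\an{l+2}\bigl(Y_l^*[r,r-1]-Y_l^*[r-1,r]\bigr)=\an{l+2}\,L_l[r-1,r].
\end{align}

We use induction on $l$. For $l=A$ we have $Y_A=b^A_{0,1}$. By \eqref{eq:Omega}, the only non-zero coefficients with $r\leq s$ are $L_A[0,1]=1$ and $K_A[1,1]=\an{A+2}$.

Suppose the claim holds for some $l<N$, and take $c=c_{l+1}$. Then $Y_{l+1}=FY_l$, and therefore
\begin{align}\label{eq:LK}
L_{l+1}=FL_l+K_l,\qquad K_{l+1}=F^*K_l.
\end{align}
Let $r<s$. By \eqref{eq:mult}, multiplication by $F$ or $F^*$ raises each index by $0$ or $1$. So the coefficients $(FL_l)[r,s]$ and $(F^*K_l)[r,s]$ involve only those $L_l[r',s']$ and $K_l[r',s']$ with $r'\leq s'$, and these lie in $\mathcal S$. By \eqref{eq:L coeff} and \eqref{eq:Omega} they vanish unless $0\leq r'\leq s'\leq l-A+1$. For such indices, all the factors supplied by \eqref{eq:mult} have the form $\an a$ with $a\geq0$, because $0\leq c-1<c\leq A$. Hence \eqref{eq:LK} shows that $L_{l+1}[r,s]$ and $K_{l+1}[r,s]$ lie in $\mathcal S$.

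It remains to treat $r=s$. We have $L_{l+1}[r,r]=0$. By \eqref{eq:diag}, $K_{l+1}[r,r]=\an{l+3}L_{l+1}[r-1,r]$, which lies in $\mathcal S$ by what we have just proved.
\end{proof}

\section{Total positivity}\label{sec:TP}
In this section matrices have rows and columns indexed by $0,\ldots,N$. We write $E_{st}$ for the matrix units and $U_{I,J}$ for the submatrix of $U$ with rows $I$ and columns $J$. A \emph{network matrix} is a product of matrices $1+cE_{s,s-1}$ with $c\in\NN[q]$ and of diagonal matrices whose diagonal entries are non-negative integer powers of $q$.

\subsection{Proof of Theorem \ref{thm:TP}}
The proof rests on two lemmas, which we establish in the following subsections.

\begin{lem}\label{lem:transfer}
If $\min(\alpha)\geq\max(\beta)$, there is a network matrix $U$ with diagonal entries $1,q,\ldots,q^N$ such that
\[
(U^{k+1})_{N0}=\prod_t[k+t]^{m_t}\qquad\text{for all }k\geq0.
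\]
\end{lem}

\begin{lem}\label{lem:cylinder}
For every network matrix $U$, the polynomial
\[
G_U(x)=\sum_{S\subseteq\{1,\ldots,N-1\}}x^{|S|}\det U_{S\cup\{N\},\{0\}\cup S}
\]
is totally positive.
\end{lem}

Take $U$ from Lemma \ref{lem:transfer}. It is lower triangular, so $\det(1-xU)=(x;q)_{N+1}$. By \eqref{eq:H} and Cramer's rule,
\[
xH_{\alpha,\beta}=\det(1-xU)\bigl((1-xU)^{-1}\bigr)_{N0}
=(-1)^N\det(1-xU)_{\{1,\ldots,N\},\{0,\ldots,N-1\}}.
\]
Expand the last determinant according to the set $T\subseteq\{1,\ldots,N-1\}$ of indices at which an entry of the identity matrix is used. Let $S$ be the complement of $T$ in $\{1,\ldots,N-1\}$. The identity entries lie just above the diagonal of the submatrix, so the corresponding term is
\[
(-1)^{|T|}(-x)^{|S|+1}\det U_{S\cup\{N\},\{0\}\cup S}.
\]
Since $|T|+|S|+1=N$, we get $H_{\alpha,\beta}=G_U$. Lemma \ref{lem:cylinder} now proves the theorem.

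\subsection{Proof of Lemma \ref{lem:transfer}}
We realise the shift $k\mapsto k+1$ by a sequence of elementary steps, each of which changes one linear factor. Related planar networks, for changes between Newton bases, appear in \cite{GalvinPacurar}.

Cancel equal entries between the lists $(\alpha_0,\ldots,\alpha_n)$ and $(\beta_0,\ldots,\beta_n)$. This does not change $m_t$. It leaves lists $a_1,\ldots,a_p$ and $b_1,\ldots,b_p$ with $a_i>b_j$ for all $i,j$. Some $b_j$ is zero, because $m_1>0$.

The numbers $b_j$ stay fixed throughout. A \emph{state} is a subset $J\subseteq\{1,\ldots,p\}$ together with integers $(a_j)_{j\in J}$ such that:
\begin{enumerate}
\item[(i)] $a_i\geq b_j$ for all $i,j\in J$, with strict inequality when $j\leq i$;
\item[(ii)] if $J$ is non-empty, then $b_j=0$ for some $j\in J$.
\end{enumerate}
Its \emph{size} is $\sum_{j\in J}(a_j-b_j)$. The lists above form a state of size $N$, and only the empty state has size $0$.

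Given a state with non-empty $J=\{j_1<\cdots<j_e\}$, define its \emph{successor} by
\begin{align}\label{eq:successor}
a'_{j_1}=a_{j_e}-1,\qquad a'_{j_{u+1}}=a_{j_u}\quad(1\leq u<e),\qquad J'=\{j\in J:a'_j>b_j\}.
\end{align}
By (i) we have $a'_i\geq b_j$ for all $i,j\in J$, strictly when $j<i$. For $j=i\in J'$ the inequality is strict by definition, so the successor satisfies (i). If an index $j$ with $b_j=0$ is removed, then $a'_j=0$, which forces $b_i=0$ for all $i\in J$. So (ii) is preserved as well. The successor is therefore a state, and its size is smaller by one. Iterating, we obtain one state of each size $s=N,N-1,\ldots,0$.

Let $\chi$ denote the indicator of a statement. For the state $(J,a)$ of size $s$, and for $j=0,\ldots,p$, define
\begin{align}\label{eq:f}
f^s_j(k)=\prod_{i\in J}\ \prod_{t=b_i+1}^{a_i}[k+t+\chi(i\leq j)]
=\prod_{i\in J}\frac{[k+a_i+\chi(i\leq j)]!}{[k+b_i+\chi(i\leq j)]!}.
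\end{align}
These are polynomials in $q^k$, so identities between them may be checked for $k\geq0$, where the second form applies. Put $d_{s,j}=a_j-b_j$ for $j\in J$ and $d_{s,j}=0$ otherwise. We claim that for $s,j\geq1$
\begin{align}\label{eq:f rec}
f^s_j=q^{d_{s,j}}f^s_{j-1}+[d_{s,j}]\,f^{s-1}_j.
\end{align}

For $j\notin J$ this is clear, so let $j\in J$. In the formula for $f_j^{s-1}$ we may take the product over $J$ instead of $J'$, since the extra factors equal $1$. By \eqref{eq:successor}, the multisets $\{a'_i+\chi(i\leq j)\}_{i\in J}$ and $\{a_i+\chi(i<j)\}_{i\in J}$ coincide. Hence
\[
f^s_j=[k+a_j+1]\,f^{s-1}_j,\qquad f^s_{j-1}=[k+b_j+1]\,f^{s-1}_j.
\]
Now \eqref{eq:f rec} follows from $[k+a_j+1]=q^{d_{s,j}}[k+b_j+1]+[d_{s,j}]$.

Let $\mathbf f_j(k)$ be the column vector with entries $f^0_j=1,f^1_j,\ldots,f^N_j$. Equation \eqref{eq:f rec} says that $\mathbf f_j=U_j\mathbf f_{j-1}$, where
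\[
U_j=\bigl(1+[d_{N,j}]E_{N,N-1}\bigr)\cdots\bigl(1+[d_{1,j}]E_{1,0}\bigr)
\operatorname{diag}\bigl(1,q^{d_{1,j}},\ldots,q^{d_{N,j}}\bigr).
\]
The network matrix $U=U_p\cdots U_1$ has diagonal entries $q^s$, because $\sum_jd_{s,j}=s$. By \eqref{eq:f} we have $\mathbf f_0(k+1)=\mathbf f_p(k)=U\mathbf f_0(k)$. By (ii), $f_0^s$ contains the factor $[k+1]$ for every $s\geq1$, so $\mathbf f_0(-1)=(1,0,\ldots,0)^T$. Therefore $(U^{k+1})_{N0}=f_0^N(k)=\prod_t[k+t]^{m_t}$. \qed

\begin{ex}
For $\alpha=(1,1)$ and $\beta=(0)$ the construction gives
\[
U=\begin{pmatrix}1&0&0\\1&q&0\\1&2q&q^2\end{pmatrix},\qquad
G_U(x)=1+x\det\begin{pmatrix}1&q\\1&2q\end{pmatrix}=1+qx.
\]
\end{ex}

\subsection{Proof of Lemma \ref{lem:cylinder}}
Let $V_\lambda$ be the irreducible polynomial representation of $GL_{N+1}$ with highest weight $\lambda$. We use two classical facts.
\begin{itemize}
\item (Skew Howe duality \cite{Howe}.) As a representation of $GL_{N+1}\times GL_\ell$, the exterior algebra $\bigwedge(\mathbb C^{N+1}\otimes\mathbb C^\ell)$ is $\bigoplus_\lambda V_\lambda\otimes W_{\lambda'}$. The sum is over partitions with at most $N+1$ rows and $\ell$ columns, and the character of $W_{\lambda'}$ is the Schur polynomial $s_{\lambda'}(x_1,\ldots,x_\ell)$.
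\item (Gelfand and Tsetlin \cite{GT}.) The space $V_\lambda$ has a basis of weight vectors in which all the Lie algebra generators $E_{s-1,s}$ and $E_{s,s-1}$ act by matrices with non-negative real entries. The orthonormal Gelfand--Tsetlin basis has this property.
\end{itemize}

Fix $\ell\geq1$ and identify the exterior algebra with $\mathcal F=(\bigwedge\mathbb C^{N+1})^{\otimes\ell}$. It has the basis $e_{T_1}\otimes\cdots\otimes e_{T_\ell}$, where $T_i\subseteq\{0,\ldots,N\}$ and $e_T$ is the wedge product in increasing order. The $GL_{N+1}$-weight of this vector has $s$-th entry $|\{i:s\in T_i\}|$. The element $X=\operatorname{diag}(x_1,\ldots,x_\ell)$ of $GL_\ell$ multiplies it by $\prod_ix_i^{|T_i|}$.

For $\mu\in\{0,\ldots,\ell\}^{N-1}$ define an operator $R_\mu$ on $\mathcal F$ as follows. It vanishes on all weight spaces except that of weight $(0,\mu,\ell)$, where it acts by
\[
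e_{S_1\cup\{N\}}\otimes\cdots\otimes e_{S_\ell\cup\{N\}}\longmapsto
e_{\{0\}\cup S_1}\otimes\cdots\otimes e_{\{0\}\cup S_\ell}.
\]
The matrix entries of $U$ on $\bigwedge\mathbb C^{N+1}$ are its minors, so
\begin{align}\label{eq:trace}
\prod_{i=1}^\ell x_iG_U(x_i)=\sum_\mu\tr_{\mathcal F}(XR_\mu U).
\end{align}

We now express $R_\mu$ through the generators. The operator $E_{s-1,s}$ replaces $s$ by $s-1$ in $e_T$, with no sign, if $s\in T$ and $s-1\notin T$. It annihilates every other $e_T$. Consider a weight space of $\mathcal F$ whose entries in positions $s-1,s$ are $(u,\ell)$. On this space $E_{s-1,s}^{\ell-u}/(\ell-u)!$ exchanges the labels $s-1$ and $s$ in every $T_i$. If the entries are $(0,u)$, then $E_{s-1,s}^u/u!$ does the same. Apply exchanges of the first kind for $s=N,\ldots,1$, and then exchanges of the second kind for $s=2,\ldots,N$. The weight changes as
\[
(0,\mu,\ell)\longrightarrow(\ell,0,\mu)\longrightarrow(\ell,\mu,0),
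\]
and the total effect is to exchange the labels $0$ and $N$. Hence $R_\mu$ is a projection onto a weight space followed by a product of divided powers of the $E_{s-1,s}$.

This expression makes sense on each $V_\lambda$, where it has non-negative entries in the Gelfand--Tsetlin basis. In the same basis, $1+cE_{s,s-1}$ acts as $\exp(cE_{s,s-1})$ and the diagonal factors of $U$ act by powers of $q$. So $U$ has entries in $\mathbb R_{\geq0}[q]$. By Howe duality,
\[
\tr_{\mathcal F}(XR_\mu U)=\sum_\lambda s_{\lambda'}(x_1,\ldots,x_\ell)\,\tr_{V_\lambda}(R_\mu U),
\qquad \tr_{V_\lambda}(R_\mu U)\in\mathbb R_{\geq0}[q].
\]
Multiplication by $x_1\cdots x_\ell$ maps distinct Schur polynomials to distinct Schur polynomials. So \eqref{eq:trace} shows that the Schur coefficients of $\prod_iG_U(x_i)$ lie in $\mathbb R_{\geq0}[q]$.

Write $G_U=\sum_rG_rx^r$. Every Toeplitz minor of size $\ell$ has the form $\det(G_{\nu_i-\rho_j-i+j})_{i,j=1}^\ell$ for partitions $\nu,\rho$ with at most $\ell$ parts. This determinant is the coefficient of $\prod_i x_i^{\nu_i+\ell-i}$ in $\det(x_i^{\rho_j+\ell-j})\prod_iG_U(x_i)$, that is, the coefficient of $s_\nu$ in $s_\rho\prod_iG_U(x_i)$. It lies in $\mathbb R_{\geq0}[q]$ because Littlewood--Richardson coefficients are non-negative. It also lies in $\mathbb Z[q]$, and hence in $\NN[q]$. \qed

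\section{The exact range of positivity}\label{sec:range}
We now prove Theorem \ref{thm:range}. The implication (c)$\Rightarrow$(b) is immediate.

\subsection{Proof that (b) implies (a)}
This is a reciprocity argument of the kind familiar from Ehrhart theory. Fix $q$ and $M$ as in (b), and put $G=(x;q)_{M+1}\phi_{\alpha,\beta}$. By \eqref{eq:phi m}, the coefficient of $x^k$ in $\phi_{\alpha,\beta}$ is $R(q^k)$, where
\[
R(z)=\prod_{t\geq1}\left(\frac{1-zq^t}{1-q^t}\right)^{m_t}.
\]
The partial fraction expansion of $G/(x;q)_{M+1}$ shows that, for large $k$, this coefficient is a polynomial in $q^k$ of degree at most $M$. So $R$ is a polynomial, all $m_t\geq0$, and $N=\deg R\leq M$.

It follows that $(x;q)_{N+1}\phi_{\alpha,\beta}$ is a polynomial of degree at most $N$. If $M>N$ then $G(q^{-M})=0$, which is impossible for a non-zero polynomial with non-negative coefficients. Hence $M=N$ and $G=\sum_{r=0}^NG_rx^r$. By the $q$-binomial theorem, the identity
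\[
R(z)=\sum_{r=0}^NG_r\,\frac{(zq^{1-r};q)_N}{(q;q)_N}
\]
holds at $z=q^k$ for all $k\geq0$, and so it holds for all $z$.

Put $z=q^{-t}$ with $t\geq1$. The factor $(q^{1-r-t};q)_N$ vanishes if $r+t\leq N$. Otherwise it is non-zero and has sign $(-1)^N$. Since all $G_r\geq0$, there is no cancellation, and $R(q^{-t})=0$ exactly when $t\leq N-\deg G$. On the other hand, $R(q^{-t})=0$ exactly when $m_t>0$. Thus $(\alpha,\beta)$ is admissible, with $A=N-\deg G$.

\subsection{Proof that (a) implies (c)}
We need the zeros of $H_{\alpha,\beta}$ to be simple as well as real, so we include the usual sign-alternation proof.

\begin{lem}\label{lem:zeros}
If $(\alpha,\beta)$ is admissible and $q>0$, all zeros of $H_{\alpha,\beta}(x;q)$ are negative and simple.
\end{lem}

\begin{proof}
By \eqref{eq:H h} it is enough to consider the polynomials $g_l(y)=\sum_rh_r^l(-y)^r$. They are invariant under $v\mapsto1/v$, so we assume $v\geq1$. We show by induction that $g_l$, which has degree $d=l-A$, has zeros $0<y_1<\cdots<y_d$ with $y_{i+1}>v^2y_i$. For $l=A$ there is nothing to prove.

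With $c=c_{l+1}$, the recurrence \eqref{eq:rec} reads
\begin{align*}
(v-v^{-1})\,g_{l+1}(y)&=(v^c+yv^{c-l-1})\,g_l(vy)-(v^{-c}+yv^{l+1-c})\,g_l(y/v)&&(v>1),\\
g_{l+1}(y)&=\bigl(c-(l+1-c)y\bigr)\,g_l(y)+y(1+y)\,g_l'(y)&&(v=1).
\end{align*}
In both cases $g_{l+1}$ has sign $(-1)^i$ at $y_i/v$ and at $vy_i$. It is positive at $0$ and has sign $(-1)^{d+1}$ for large $y$. So it has a zero in each of the $d+1$ components of the complement of $\bigcup_i[y_i/v,vy_i]$ in $(0,\infty)$. Consecutive zeros then have ratio greater than $v^2$.
\end{proof}

The rest of the proof is the classical Routh factorisation of a Hurwitz matrix (see \cite{Holtz}), carried out over $\mathbb Q(q)$.

Let $\mathcal R$ be the set of functions in $\mathbb Q(q)$ that are finite and positive for all $q>0$. By the theorem of Poincar\'e and P\'olya \cite[\S2.24]{HLP}, a polynomial that is positive on $[0,\infty)$ has non-negative coefficients after multiplication by a high power of $1+q$. Hence every element of $\mathcal R$ is a quotient of two elements of $\NN[q]$.

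Let $f,g$ be non-zero polynomials in $x$ whose coefficients, up to their degrees, all lie in $\mathcal R$. Call $(f,g)$ \emph{interlacing} if, for every $q>0$, the zeros of $fg$ are negative and simple, and belong alternately to $f$ and $g$, starting with $f$ nearest to the origin. In particular $\deg f-\deg g\in\{0,1\}$.

For an interlacing pair put $c=f(0)/g(0)\in\mathcal R$ and write
\begin{align}\label{eq:Routh}
f=cg+xe.
\end{align}
If $f$ is constant then $e=0$. Otherwise we claim that $(g,e)$ is interlacing and $\deg e=\deg f-1$. To see this, fix $q>0$ and let $-z_j$ be the zeros of $g$. The partial fraction expansion of $f/(xg)$ gives
\[
\frac eg=\gamma_0+\sum_j\frac{\gamma_j}{x+z_j},\qquad
\gamma_j=\frac{f(-z_j)}{-z_j\,g'(-z_j)}>0\quad(j\geq1).
\]
Here $\gamma_0>0$ if $\deg f>\deg g$, and $\gamma_0=0$ otherwise. So $e$ has degree $\deg f-1$ and positive coefficients. It has a zero between any two consecutive zeros of $g$. If $\gamma_0>0$ and $g$ is not constant, it has one more zero to the left of them all. This proves the claim.

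Let $\mathsf M(f,g)$ be the infinite matrix whose rows are the coefficient sequences of
\[
g,\ f,\ xg,\ xf,\ x^2g,\ x^2f,\ \ldots
\]
By \eqref{eq:Routh} we have $\mathsf M(f,g)=B(c)\,\mathsf M(g,e)$, where $B(c)$ is the bidiagonal matrix with diagonal $(0,c,0,c,\ldots)$ and with ones just above the diagonal.

Write $H=H_{\alpha,\beta}$. If $H$ is constant in $x$, it equals $[A]!$ and is totally positive. Otherwise $(H,\partial_xH)$ is interlacing, by \eqref{eq:H h}, Lemma \ref{lem:zeros} and Rolle's theorem. Iterating \eqref{eq:Routh} gives
\[
\mathsf M(H,\partial_xH)=B(\rho_1)\cdots B(\rho_u)\,\mathsf M(\rho_0,0),\qquad \rho_0,\ldots,\rho_u\in\mathcal R.
\]
Write each $\rho_i$ as a quotient of elements of $\NN[q]$, and multiply the corresponding matrix on the right hand side by the denominator. Each minor of one of these matrices is zero or a product of its entries, so it now lies in $\NN[q]$. Let $C_0$ be the product of the denominators. By the Cauchy--Binet formula, all minors of $C_0\,\mathsf M(H,\partial_xH)$ lie in $\NN[q]$.

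The Toeplitz matrix of $C_0H$ consists of every second row of this matrix, so $C_0H$ is totally positive. Thus (c) holds with $C=C_0\prod_t[t]^{m_t}$, and the proof of Theorem \ref{thm:range} is complete.

\end{document}
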